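\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{corollary}{Corollary}
\newcommand{\qed}{\hfill $\Box$ \bigbreak}
\newenvironment{proof}{\noindent{\bf Proof.~}}{\qed}
\def\cM{{\cal M}}
\def\cD{{\cal D}}
\def\cT{{\cal T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\len}{\mathrm{len}}
\newcommand{\rk}{\mathrm{rank}}
\newcommand{\tp}{\mathrm{top}}

\begin{document}

\title{One-Sided Ancestry Labels of $\log n+O(1)$ Bits\\ and the Price of a Transitive Decoder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Exact ancestry labels for $n$-node trees have size $\log_2 n+\Theta(\log\log n)$. Fraigniaud and Korman [JACM~'16] asked whether the second term disappears when ancestors must always be recognized, but a non-ancestor may be accepted with an arbitrarily small constant probability $\eps$. We show that it does. Our scheme uses $\log_2 n+O(\log(1/\eps))$ bits, is built in linear time, and answers queries in constant time. The additive term must grow with $1/\eps$: it is at least $\log_2\log_2\min\{1/\eps,n\}-O(1)$.

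We then determine the cost of requiring the decoder to be a partial order. We construct a poset with $2^{O(\eps^{-1}\log(1/\eps))}n$ elements into which every $n$-node tree has a random order-preserving map that keeps each non-relation with probability at least $1-\eps$. Exact universal posets for trees need $\Omega(n\log n)$ elements. For every small $\eps$ and all large $n$, we prove a matching lower bound of $2^{\Omega(\eps^{-1}\log(1/\eps))}n$. Thus transitivity increases the additive term of the label size exponentially.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

A labeling scheme stores a combinatorial object in its own nodes: every node gets a bit string, and a query about two nodes is answered from their two strings alone. Ancestry in rooted trees is one of the two queries with which Kannan, Naor and Rudich~\cite{KNR} started the subject. It is also a basic test in indexes for XML documents, where label length governs memory use.

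For exact answers, the order of the overhead is known. Alstrup, Bille and Rauhe~\cite{ABR} showed that $\log n+\log\log n-O(1)$ bits are necessary,\footnote{Logarithms are binary.} and Fraigniaud and Korman~\cite{FK} showed that $\log n+O(\log\log n)$ bits suffice. An index, however, is often used as a filter. It must not lose a true match, but it can afford a few false ones. This leads to the following problem.

\paragraph{The one-sided ancestry problem:}
Assign short random labels to the nodes of a rooted tree so that, from the labels of $u$ and $v$, the pair $(u,v)$ is always accepted when $u$ is an ancestor of $v$, and is accepted with probability at most $\eps$ otherwise.

\bigskip

For $\eps=1/2$, the rank of a node in a randomly ordered depth-first search is a solution with $\lceil\log n\rceil$ bits~\cite{FK}. For constant $\eps$, at least $\log n-O(1)$ bits are needed~\cite{FKrand}. Independent repetition reduces the error, but it multiplies the leading term. The paper~\cite{FK} ends by asking whether $\log n+O(1)$ bits suffice for every constant $\eps>0$.

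A second theme of~\cite{FK} is that a decoder which is itself a partial order, called a \emph{consistent} decoder, is the same thing as a universal poset. For exact ancestry, consistency does not change the order of the overhead. It is natural to ask whether this remains true with one-sided error.

\subsection{Related work}

\subsubsection{Labeling schemes}

The $2\log n$ bits of~\cite{KNR} were reduced to $\log n+O(\sqrt{\log n})$ in~\cite{AAKMR}, and to $\log n+(3+o(1))\log\log n$ in~\cite{FK}. Dahlgaard, Knudsen and Rotbart~\cite{DKR} obtained $\lceil\log n\rceil+2\lceil\log\log n\rceil+3$ by rounding the lengths of depth-first intervals. For comparison, the optimal additive term is constant for adjacency in trees~\cite{ADK}, and is $\Theta((\log\log n)^2)$ for routing in trees~\cite{GJL,Li}.

Randomized labels were introduced in~\cite{FKrand}. The later theory of adjacency sketches~\cite{Harms,HWZ} concerns relations that admit labels of constant size. Ancestry is not one of them, because a tree may contain a long chain. We are not aware of an earlier scheme with $\eps<1/2$ that improves on the exact ones.

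\subsubsection{Universal posets}

Posets on $n$ elements with tree-dimension at most $k$ have a universal poset of size $O(n^k\log^{3k+o(k)}n)$. For $k=1$, the size is $\Omega(n\log n)$~\cite{ABR,FK}. The price of consistency is also the issue for the family of all $n$-element posets. Comparability labels of $n/4+o(n)$ bits exist and are optimal~\cite{BEGS}, whereas the universal posets of~\cite{BGN} and~\cite{BGS} have sizes $2^{2n/3+o(n)}$ and $2^{n/2+o(n)}$.

\subsection{Our contributions}

We answer the question of Fraigniaud and Korman positively. For every $\eps$, we give a one-sided scheme with labels of $\log n+6\log(1/\eps)+O(1)$ bits (Theorem~\ref{thm:scheme}). We also show that the additive term is at least $\log\log\min\{1/\eps,n\}-O(1)$ (Theorem~\ref{thm:lower}).

For consistent decoders we find the order of the additive term. A poset of linear size, $2^{O(\eps^{-1}\log(1/\eps))}n$, serves all $n$-node trees with error $\eps$ (Theorem~\ref{thm:poset}). Its $k$th power has $O(n^k)$ elements and serves all posets of tree-dimension at most $k$. The dependence on $\eps$ is optimal (Theorem~\ref{thm:posetlower}). So, for fixed small $\eps$ and large $n$, the overhead is
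\[
O\!\left(\log\frac1\eps\right)\ \text{bits for arbitrary decoders},\qquad
\Theta\!\left(\frac1\eps\log\frac1\eps\right)\ \text{bits for consistent decoders}.
\]

Several ingredients are borrowed. Padded intervals with rounded ends come from~\cite{FK,DKR}, and alphabetic codes~\cite{GM} have been used along heavy paths since~\cite{TZ}. Giving up a random residue class of levels resembles Baker's shifting technique~\cite{Baker}. Theorem~\ref{thm:lower} adapts the argument of~\cite{ABR} to tolerate errors. The proof of Theorem~\ref{thm:posetlower} finds a scale at which a poset looks linear, in the spirit of differentiation arguments for metric embeddings (see, e.g.,~\cite{LR}).

The results have limits. They do not improve any bound for exact labels, and they leave open the problem of universal posets for all posets. For arbitrary decoders, a gap in the dependence on $\eps$ remains.

\subsection{Outline}

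Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:scheme} presents the labeling scheme, and Section~\ref{sec:poset} the linear-size poset. Section~\ref{sec:lower} proves the two lower bounds. Section~\ref{sec:further} lists open questions.

\section{Preliminaries}\label{sec:prelim}

Let $\cT(n)$ be the family of rooted trees with at most $n$ nodes. A node counts as its own ancestor and descendant. The \emph{weight} of a node is its number of descendants. We view a tree as a poset in which $u\le v$ means that $u$ is an ancestor of $v$. Throughout, $0<\eps\le1/2$.

\subsection{Heavy paths}

Every internal node selects a child of maximum weight. The selected edges split the tree into \emph{heavy paths}~\cite{ST}. For a path $P$, let $\tp(P)$ be its highest node, $T_P$ the subtree rooted there, and $s(P)=|T_P|$. A heavy path $P'$ is a \emph{child path} of $P$ if the parent of $\tp(P')$ lies on $P$. In that case $s(P')\le s(P)/2$. The path of the root has \emph{rank} $0$, and the child paths of $P$ have rank $\rk(P)+1$.

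\subsection{One-sided schemes}

An \emph{$\eps$-scheme} for $\cT(n)$ consists of a randomized marker $\cM$ and a decoder $\cD$ that does not depend on the tree. The marker gives every node $u$ a label $L(u)$, so that for all nodes $u,v$:
\begin{itemize}
\item if $u$ is an ancestor of $v$, then $\cD(L(u),L(v))=1$ always;
\item otherwise, $\Pr[\cD(L(u),L(v))=1]\le\eps$.
\end{itemize}
When $\cD(L(u),L(v))=1$ we say that $u$ \emph{accepts} $v$. The \emph{label size} is the maximum length over all trees, nodes and random choices. Labels need not be distinct, and the decoder sees no randomness other than what the labels contain.

Our decoders are deterministic. This loses nothing in the lower bounds: a randomized decoder can be replaced by the one that accepts exactly the pairs of labels accepted with probability~$1$. Running times refer to a word RAM with $\Theta(\log(n/\eps))$-bit words, standard arithmetic, and a most-significant-bit operation.

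\subsection{Universal posets with one-sided error}

An \emph{$\eps$-embedding} of a poset $X$ in a poset $U$ is a random map $\phi:X\to U$ that is always order-preserving and satisfies
\[
\Pr[\phi(u)\le\phi(v)]\le\eps\qquad\text{whenever }u\not\le v.
\]
The poset $U$ is \emph{$\eps$-universal} for a family if every member has an $\eps$-embedding in $U$. A scheme is \emph{consistent} if $\cD$ is a partial order on the set of all labels. Hence a consistent $\eps$-scheme with $M$ labels is the same as an $\eps$-universal poset with $M$ elements.

A poset has \emph{tree-dimension} at most $k$ if its order is the intersection of the ancestry orders of $k$ rooted forests on its ground set.

A \emph{dyadic interval} has the form $[a2^{-t},(a+1)2^{-t})$. We use the following form of alphabetic coding~\cite{GM}.

\begin{fact}\label{fact:code}
Let $J$ be a dyadic interval, and let $p_1,\dots,p_r>0$ have sum at most $1$. Then $J$ contains disjoint dyadic intervals $J_1,\dots,J_r$, in this order from left to right, with $|J_i|\ge p_i|J|/4$.
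\end{fact}

\begin{proof}
Place consecutive intervals of lengths $p_i|J|$ inside $J$. An interval of length $\ell$ contains a dyadic interval of length at least $\ell/4$.
\end{proof}

\section{The ancestry-labeling scheme}\label{sec:scheme}

\subsection{Informal description}

In the scheme of~\cite{DKR}, a node stores an address and a rounded interval length. The length is in effect a floating-point number, and both of its parts cost $\log\log n$ bits. We remove the two costs separately.

The mantissa is long because rounding wastes space at each of up to $\log n$ nested levels. We \emph{collapse} one level in every $\Theta(1/\eps)$, by putting all the subtrees of that level on top of each other. This halves the space in use, which pays for the waste of the levels in between. A query is harmed only if its two nodes separate at a collapsed level.

The exponent is long because there are $\log n$ scales. We do not store it. Instead, the nodes of a heavy path are moved away from the subtrees that hang from it, to a distance that reveals the scale. A pair of addresses then leaves only three candidate scales. A node checks a candidate by comparing one digit of its address with a random digit in its label.

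\subsection{The marker algorithm $\cM$}

Let $K$ be the least power of two with $K\ge12/\eps$, and let $R=K/8$. Choose $r\in\{0,\dots,R-1\}$ uniformly. A heavy path is \emph{collapsed} if its rank is congruent to $r$ modulo $R$, and \emph{regular} otherwise. Each heavy path $P$ also draws an independent uniform digit $\mu(P)\in\{0,\dots,K-1\}$.

\paragraph{Block lengths:}
Working upward, and letting $P'$ range over the child paths of $P$, define
\[
c(P)=\begin{cases}
K^3|P|+\sum_{P'}\len(P') & \text{if $P$ is regular},\\[2pt]
\max\{K^3,\ \max_{P'}\len(P')\} & \text{if $P$ is collapsed}.
\end{cases}
\]
Let $g(P)$ be the power of $K$ with $Kg(P)\le c(P)<K^2g(P)$. Set
\[
\len(P)=c(P)+4g(P),\qquad m(P)=\lceil c(P)/g(P)\rceil\in[K,K^2].
\]

\paragraph{The layout:}
Every heavy path $P$ receives a \emph{block}, an integer interval $[\alpha,\alpha+\len(P))$. The path of the root has $\alpha=0$. Write $c,g,m$ for $c(P),g(P),m(P)$, and let $z$ be the least multiple of $g$ with $z\ge\alpha$. We call $[z,z+g)$ the \emph{mirror} of $P$ and $[z+2g,z+2g+c)$ its \emph{core}. Both lie in $[z,z+(2+m)g)$, which lies in the block.

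If $P$ is regular, we fill the core from left to right while walking down $P$. Each node $u$ takes a cell of length $K^3$, followed by the blocks of the child paths attached to $u$. Let $\theta(u)$ be the unique integer such that $z+2g+K^3\theta(u)$ lies in the cell of $u$. Then $\theta$ increases strictly along $P$.

If $P$ is collapsed, the blocks of all its child paths start at $z+2g$, and $\theta(u)=0$ for all $u\in P$.

In both cases $0\le\theta(u)<c/K^3<g/K$.

\paragraph{The label assignment:}
A node $u\in P$ receives the address and label
\begin{equation}\label{eq:address}
a(u)=z+\mu(P)\cdot\frac gK+\theta(u),\qquad L(u)=\big(a(u),\mu(P),m(P)\big).
\end{equation}
The address lies in the mirror of $P$. By induction, all addresses of $T_P$ lie in the block of $P$. The blocks do not depend on the digits $\mu$.

\begin{lemma}\label{lem:size}
All addresses are smaller than $2K^3n$.
\end{lemma}

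\begin{proof}
Let $\rho=1+4/K$, so that $\len(P)\le\rho\,c(P)$ and $\rho^R\le e^{1/2}<2$. Let $d(P)=(r-\rk(P))\bmod R$. We prove by upward induction that
\[
\len(P)\le\rho^{d(P)+1}K^3s(P).
\]
If $P$ is regular, its child paths have $d(P')=d(P)-1$, so $c(P)\le\rho^{d(P)}K^3s(P)$. If $P$ is collapsed, then $d(P)=0$ and each child path has $\len(P')\le2K^3s(P')\le K^3s(P)$. Hence $c(P)\le K^3s(P)$. The lemma is the case of the path of the root.
\end{proof}

\subsection{The decoder algorithm $\cD$}

On the pair of labels $(a,\mu,m)$ and $(a',\mu',m')$, the decoder outputs $1$ if and only if one of the following holds.
\begin{itemize}
\item {\bf R1.} $\mu=\mu'$ and $a\le a'$.
\item {\bf R2.} For some $G\in\{K,K^2,\dots\}$, the expansion $a=Z+\nu\,G/K+\Theta$, with $G\mid Z$, $0\le\nu<K$ and $0\le\Theta<G/K$, satisfies
\[
\nu=\mu\qquad\text{and}\qquad Z+2G+K^3\Theta\le a'<Z+(2+m)G.
\]
\end{itemize}
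If R2 holds with $G$, then
\begin{equation}\label{eq:scale}
G<a'-a<(K^2+2)G.
\end{equation}
So at most three values of $G$ need to be tried, and they can be found in constant time.

\begin{lemma}\label{lem:correct}
$(\cM,\cD)$ is an $\eps$-scheme.
\end{lemma}

\begin{proof}
Let $u\in P$, and let $z,g,m$ refer to $P$. By~\eqref{eq:address}, R2 holds with $G=g$ exactly when $a(v)$ belongs to
\[
J=[\,z+2g+K^3\theta(u),\ z+(2+m)g\,).
\]

Suppose that $u$ is an ancestor of $v$. If $v\in P$, then R1 holds. Otherwise $v$ lies under a child path attached at or below $u$, and the block of that path is contained in $J$.

Now suppose that $u$ is not an ancestor of $v$. Let $Q$ be the heavy path that contains their nearest common ancestor. It is collapsed with probability $1/R=8/K$. Fix a value of $r$ for which $Q$ is regular. This fixes all the blocks.

If $v\in P$, then $Q=P$ and $v$ is above $u$. So $a(v)<a(u)$, and both rules fail.

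Assume $v\notin P$, and fix all digits except $\mu(P)$. This fixes $L(v)$, so R1 holds with probability at most $1/K$. We claim that
\begin{equation}\label{eq:outside}
a(v)\notin[z,z+2g)\cup J.
\end{equation}
If $Q=P$, then $a(v)$ lies in the core of $P$, before the cell of $u$. If $Q\ne P$, then the block of $P$ lies in the block of some child path of $Q$. The address $a(v)$ lies in the mirror of $Q$ or in the block of another child path of $Q$. As $Q$ is regular, it is outside the block of $P$. This proves~\eqref{eq:outside}.

In particular, R2 fails with $G=g$. If $a(v)<z$, it fails with every $G$, by~\eqref{eq:scale}. Otherwise $\Delta=a(v)-z\ge2g$, and so $\Delta/2<a(v)-a(u)\le\Delta$ whatever $\mu(P)$ is. By~\eqref{eq:scale}, only values $G$ with
\[
\Delta/(2K^2+4)<G<\Delta
\]
can succeed. There are at most three, and they do not depend on $\mu(P)$. For $G\ne g$, the digit $\nu$ of $a(u)$ does not depend on $\mu(P)$ either, so $\nu=\mu(P)$ with probability $1/K$.

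The total error is at most $8/K+1/K+3/K\le\eps$.
\end{proof}

The three fields of a label take $\log n+3\log K+O(1)$, $\log K$ and $2\log K$ bits. The marker makes one upward and one downward pass over the tree. We have proved the following.

\begin{theorem}\label{thm:scheme}
There is an $\eps$-scheme for $\cT(n)$ with label size $\log n+6\log(1/\eps)+O(1)$. The labels are assigned in $O(n)$ time, and a query takes constant time.
\end{theorem}

\section{Universal posets of linear size}\label{sec:poset}

\subsection{Informal description}

Rule R2 guesses a scale, and it is far from transitive. We now use pairs $(I,x)$, where $I\subseteq[0,1)$ is a half-open interval and $x\in[0,1)$, ordered by
\[
(I,x)\le(I',x')\iff I\supseteq I'\ \text{ and }\ x\le x'.
\]
The point $x$ records positions along long paths, for which no scale is needed. The interval $I$ records the branching, and its scale $t$ is explicit. Collapsing now saves more than it has to: a node of scale $t$ needs $\Omega(\eps t)$ fewer bits than a node of scale $0$. The sum over all scales is therefore geometric.

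\subsection{The embedding}

Let $K$ be the least power of two with $K\ge2/\eps$. Let $w$ be the least power of two with $w\ge16K\log K$, and put $W=2^w$ and $\gamma=\log(32Kw)$. Since $K\ge4$, we have $\gamma\le8\log K\le w/(2K)$.

\paragraph{Skeletons:}
Let $S$ be a rooted subtree of size $s$. Its \emph{skeleton} is the set of nodes of weight greater than $s/W$. Deleting the skeleton leaves the \emph{bottom trees} of $S$, each of size at most $s/W$.

The heavy paths of $S$ cut the skeleton into \emph{skeleton paths}. Each ends at a leaf of the skeleton, so there are fewer than $W$ of them. Each has rank less than $w$ in $S$. The \emph{items} of a skeleton path $P$ are its nodes, of size $1$, and the bottom trees attached to it. We list the nodes from the top down, each followed by its own bottom trees. Let $M(P)$ be the total size of the items of $P$.

The whole tree has \emph{generation} $0$, and the bottom trees of a tree of generation $j$ have generation $j+1$. Every node lies in the skeleton of exactly one of these trees. Choose $r\in\{0,\dots,K-1\}$ uniformly, and call generation $j$ \emph{collapsed} if $j\equiv r\pmod K$.

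\paragraph{Boxes:}
Each tree $S$ receives a \emph{box} $Y\times X$, a product of dyadic intervals. The whole tree receives $[0,1)^2$. If $S$ is in a collapsed generation, all its skeleton nodes are mapped to $(Y,\min X)$, and all its bottom trees inherit its box. Otherwise we proceed as follows.
\begin{enumerate}
\item Order the skeleton paths by the depth-first order of their lowest nodes. By Fact~\ref{fact:code}, give them disjoint dyadic intervals $Y_P\subseteq Y$ in this order, with
\[
|Y_P|\ge\frac{|Y|}4\left(\frac{M(P)}{2s}+\frac1{2W}\right).
\]
\item Cut $X$ into $w$ equal windows, numbered from the left starting at $0$. For each $P$, give its items disjoint dyadic subintervals of window number $\rk(P)$, in their order. By Fact~\ref{fact:code}, an item of size $s'$ can be given length at least $|X|s'/(4wM(P))$.
\item Map a skeleton node $u$ to $(I(u),x(u))$. Here $x(u)$ is the left end of the interval of its item. The interval $I(u)$ is the convex hull of the intervals $Y_{P}$ over all $P$ whose lowest node is a descendant of $u$.
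\item A bottom tree attached to $P$ receives the box $Y'\times X'$. Here $X'$ is the interval of its item, and $Y'$ is one of the $K$ equal parts of $Y_P$, chosen uniformly and independently.
\end{enumerate}
Every node $v$ of $S$ then satisfies $I(v)\subseteq Y$ and $x(v)\in X$. Write $\phi(v)=(I(v),x(v))$.

The paths in step~3 are consecutive in the order of step~1. They are the path of $u$ and the skeleton paths that lie entirely below $u$, and the latter have larger rank.

\begin{lemma}\label{lem:embed}
The map $\phi$ is an $\eps$-embedding.
\end{lemma}

\begin{proof}
Given $u$ and $v$, let $S$ be the tree of largest generation that contains both. Let $\hat v=v$ if $v$ is in the skeleton of $S$. Otherwise let $\hat v$ be the skeleton node to which the bottom tree of $v$ is attached. Let $P'$ be the skeleton path of $\hat v$.

Suppose that $u$ is an ancestor of $v$. Then $u$ is in the skeleton, say on $P$, and it is an ancestor of $\hat v$. If $S$ is collapsed, then $\phi(u)\le\phi(v)$ is immediate. Otherwise $I(v)\subseteq I(\hat v)\subseteq I(u)$. Also $x(u)\le x(v)$: this follows from the order of the items if $P'=P$, and from the order of the windows if $P'\ne P$.

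Suppose that $u$ is not an ancestor of $v$. The tree $S$ is collapsed with probability $1/K$. Assume that it is not.

If $u$ lies on a skeleton path $P$, then $\hat v$ is not a descendant of $u$. When $P'=P$, this gives $x(v)<x(u)$. When $P'\ne P$, the interval $Y_{P'}$ is disjoint from $I(u)$ but meets $I(v)$. Either way $\phi(u)\not\le\phi(v)$.

If $u$ lies in a bottom tree attached to $P$, then $I(u)$ is inside one of the $K$ parts of $Y_P$. When $v$ is in the skeleton, $I(v)\supseteq Y_{P'}$, so $I(v)\not\subseteq I(u)$. When $v$ is in another bottom tree, $I(u)$ and $I(v)$ are disjoint unless $P'=P$ and the two trees chose the same part. This has probability at most $1/K$.

The total error is at most $2/K\le\eps$.
\end{proof}

\subsection{The size of the poset}

For an integer $t\ge0$, put
\[
q(t)=\log n+2w-t-\frac t{4K}.
\]
If $q(t)\ge0$, let $U_t$ be the set of pairs $(I,x)$ such that
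\begin{itemize}
\item $I$ lies in a dyadic interval of length $2^{-t}$, and its ends are multiples of $2^{-t}/(8W)$;
\item $x$ is a multiple of $2^{-\lfloor q(t)\rfloor}$.
\end{itemize}
Let $U$ be the union of these sets. Since $|U_t|\le2^t(8W)^22^{q(t)}=64W^4n\,2^{-t/(4K)}$, we get
\begin{equation}\label{eq:U}
|U|\le512\,KW^4n=2^{O(K\log K)}n.
\end{equation}

\begin{lemma}\label{lem:inU}
For every tree in $\cT(n)$, the map $\phi$ takes its values in $U$.
\end{lemma}

\begin{proof}
Consider a tree $S$ of generation $j$ and size $s$, whose box has $|Y|=2^{-t}$ and $|X|=2^{-q}$. We follow $t$ and $q$ from one tree, of size $s_1$, to one of its bottom trees, of size $s_2$.

In a generation that is not collapsed, the area of the box is multiplied by at least
\[
\frac{M(P)}{8s_1}\cdot\frac1K\cdot\frac{s_2}{4wM(P)}=2^{-\gamma}\,\frac{s_2}{s_1}.
\]
So $t+q$ grows by at most $\log(s_1/s_2)+\gamma$. Moreover, $t$ grows by at most $\log(8WK)\le2w$. In a collapsed generation $t$ and $q$ do not change, while $\log(s_1/s_2)\ge w$.

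At least $j/K-1$ of the first $j$ generations are collapsed. Using $\gamma\le w/(2K)$ and $t\le2wj$, we obtain
\[
t+q\le\log\frac ns+\gamma j-w\left(\frac jK-1\right)\le\log\frac ns+w-\frac t{4K}.
\]
For a skeleton node $u$ of $S$, the point $x(u)$ is the left end of a dyadic interval of length at least $2^{-q}/(4ws)$. The last inequality gives $q+\log(4ws)\le q(t)$. Finally, $I(u)\subseteq Y$, and its ends are ends of dyadic intervals of length at least $|Y|/(8W)$. Hence $\phi(u)\in U_t$.
\end{proof}

The order on $U$ compares three real coordinates. Lemmas~\ref{lem:embed} and~\ref{lem:inU}, with~\eqref{eq:U}, give the following.

\begin{theorem}\label{thm:poset}
There is an $\eps$-universal poset for $\cT(n)$ with dimension at most $3$ and with $2^{O(\eps^{-1}\log(1/\eps))}n$ elements.
\end{theorem}

\begin{corollary}
For fixed $\eps$ and $k$, the $n$-element posets of tree-dimension at most $k$ have an $\eps$-universal poset of size $O(n^k)$.
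\end{corollary}

\begin{proof}
Add a root to each of the $k$ forests, embed each resulting tree by Theorem~\ref{thm:poset}, and take the product order. A relation holds in all $k$ forests, so it is preserved. A non-relation is a non-relation in some forest, and that coordinate keeps it with probability at least $1-\eps$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Consistent decoders}

\subsubsection{Informal description}

We use a tree made of $\Theta(1/\eps)$ nested levels of paths. A poset of linear size must place nearly all of these paths on a bounded number of long chains. By transitivity, once one subtree has used a chain, its root accepts everything that later siblings put on that chain. So a chain can serve only about one in every $1/\eps$ consecutive siblings.

We show that the part of the chain that passes by the other siblings is wasted. This costs a factor $\Omega(1/\eps)$ at most levels. The difficulty is that a chain might advance in bursts, exactly when it is used. We exclude this by choosing the scale of the tree after the poset, so small that all chains advance at proportional speeds.

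\subsubsection{The setting}

Let $m=\lfloor1/(100\eps)\rfloor$, and assume $m\ge100$. Let $C$ be a constant such that, for infinitely many $n$, there is an $\eps$-universal poset $U=U^{(n)}$ for $\cT(n)$ with $|U|\le Cn$. We shall prove that
\begin{equation}\label{eq:goal}
C\ge\frac1{9m}\left(\frac m{80}\right)^{m/2}.
\end{equation}

Choose integers $N=N(n)\le n/(2m+1)$ with $N\sim n/(2m+1)$, such that every fixed integer divides $N$ once $n$ is large. Then $|U|\le C_1N$ for large $n$, where $C_1=3mC$. Put $\delta=1/(100m)$.

Partition $U$ greedily into chains $\Lambda_1,\Lambda_2,\dots$, each a longest chain among the remaining elements. Pass to a subsequence of values of $n$ along which $|\Lambda_a|/N$ converges to some $\lambda_a$ for every $a$. Since $\sum_a\lambda_a\le C_1$, we can fix $k\ge 1$ with $\sum_{a>k}\lambda_a<\delta/2$. Let $\Lambda=\Lambda_1\cup\dots\cup\Lambda_k$.

The \emph{profile} of $y\in U$ is the vector $F(y)\in\mathbb Z^k$ given by
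\[
F_a(y)=|\{y'\in\Lambda_a: y\not\le y'\}|.
\]
Each $F_a$ is order-preserving. Index the elements of $\Lambda_a$ by $1,2,\dots$ in increasing order. Then
\begin{equation}\label{eq:index}
y\le(\text{the element of $\Lambda_a$ with index $h$})\iff F_a(y)<h.
\end{equation}
We write $\|\cdot\|$ for the $\ell_1$ norm, and we set
\[
L=100kmC_1,\qquad\eta=\frac1{600k}.
\]

An element $y\in\Lambda$ is \emph{straight at scale $x$} if there is a vector $\sigma\in\mathbb R^k_{\ge0}$ with the following property: every $y'\in\Lambda$ with $\|F(y')-F(y)\|\le Lx$ satisfies
\[
\big\|F(y')-F(y)-(\|F(y')\|-\|F(y)\|)\,\sigma\big\|\le\eta x.
\]

\begin{lemma}\label{lem:straight}
After passing to a further subsequence, there is $\xi_0>0$ with the following property. For every fixed $\xi\in(0,\xi_0)$ and all large $n$, at most $\delta N$ elements of $\Lambda$ are not straight at scale $\xi N$.
\end{lemma}

\begin{proof}
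Fix $a\le k$. Consider the origin, the points $F(y)/N$ for $y\in\Lambda_a$ in order, and the point $(|\Lambda_1|,\dots,|\Lambda_k|)/N$. This sequence is nondecreasing in every coordinate. Join consecutive points by segments, and continue in the direction of the first axis. Parametrized by the norm, this gives a coordinatewise nondecreasing curve $f_a^{(n)}:[0,C_1]\to\mathbb R^k$ with $\|f_a^{(n)}(t)\|=t$. Such a curve is $1$-Lipschitz. By the Arzel\`a--Ascoli theorem, we may assume that $f_a^{(n)}$ converges uniformly to a curve $f_a$ of the same kind, for every $a\le k$.

For almost every $t$, all the curves are differentiable at $t$, and $f_a(t)=f_b(t)$ implies $f_a'(t)=f_b'(t)$. Indeed, Lipschitz functions are differentiable almost everywhere, and a zero of $f_a-f_b$ with nonzero derivative is an isolated zero. Call such a $t$ \emph{ordinary}.

Call $t$ \emph{$\xi$-good} if it is ordinary and, for all $a,b,t'$,
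\[
\|f_b(t')-f_a(t)\|\le(L+1)\xi\quad\Longrightarrow\quad\|f_b(t')-f_a(t)-(t'-t)f_a'(t)\|\le\eta\xi/2.
\]
The hypothesis forces $|t'-t|\le(L+1)\xi$. If $f_b(t)\ne f_a(t)$, the hypothesis cannot hold for small $\xi$. If $f_b(t)=f_a(t)$, the conclusion holds for small $\xi$ by differentiability. So every ordinary $t$ is $\xi$-good for all small $\xi$. By dominated convergence, there is $\xi_0$ such that for $\xi<\xi_0$ the points that are not $\xi$-good have measure at most $\delta/k$.

Fix such a $\xi$ and put $\omega=\eta\xi/8$. Take $n$ so large that $1/N\le\omega$ and that each $f_a^{(n)}$ is uniformly within $\omega$ of $f_a$. For $y\in\Lambda_a$, let $t(y)=\|F(y)\|/N$. Along $\Lambda_a$, the coordinate $F_a$ increases strictly. So the intervals $[t(y),t(y)+1/N)$ are disjoint subsets of $[0,C_1]$, and at most $\delta N/k$ of them contain no $\xi$-good point.

For every other $y\in\Lambda_a$, choose a $\xi$-good $t$ in its interval, and let $\sigma=f_a'(t)$. Note that $\|\sigma\|=1$. For $y'\in\Lambda_b$, the vector $(F(y')-F(y))/N$ is within $3\omega$ of $f_b(t(y'))-f_a(t)$. Hence, if $\|F(y')-F(y)\|\le L\xi N$, the hypothesis above holds with $t'=t(y')$. The error in the definition of straightness is then at most $(\eta\xi/2+4\omega)N=\eta\xi N$.
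\end{proof}

\subsubsection{The tree}

Let $R_1=\dots=R_{m-1}=100km$. Let $R_0$ be a multiple of $m$ that exceeds both $100km$ and $1/\xi_0$. Put $p_0=1$, $p_{i+1}=p_iR_i$ and $x_i=N/p_i$. From now on, $n$ is large in terms of all these constants.

The tree has levels $0,\dots,m$, and level $i$ consists of $p_i$ paths. A path of level $m$ has $x_m$ nodes. A path of level $i<m$ consists of $R_i+1$ consecutive \emph{stretches} of $x_{i+1}$ nodes each. From the last node of each stretch, except the final stretch, hangs a path of level $i+1$. The tree has at most $(2m+1)N\le n$ nodes. Level $m$ has exactly $N$ nodes, which we call \emph{bottom nodes}. If $Q$ is a path of level $i$, then $T_Q$ contains $x_i$ bottom nodes.

Let $\phi$ be an $\eps$-embedding of this tree in $U$. We write $F(u)$ for $F(\phi(u))$. In every stretch choose a uniformly random node, its \emph{gate}, independently of everything else. For a path $Q$ of positive level, let $Q^-$ be the gate of the stretch from which $Q$ hangs, and let $Q^+$ be the gate of the next stretch. Then $Q^-$ is an ancestor of every node of $T_Q$, and $Q^+$ is an ancestor of none of them.

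Order the child paths of each path from the top down, and order the paths of each level lexicographically. Call a node $v$ \emph{tight} if
\begin{itemize}
\item $\phi(Q^+)\not\le\phi(v)$ for every path $Q$ of positive level with $v\in T_Q$; and
\item $\phi(v')\not\le\phi(v)$, where $v'$ is the next node on the path of $v$, if there is one.
\end{itemize}
A given node fails to be tight with probability at most $(m+1)\eps\le0.02$.

\begin{lemma}\label{lem:tight}
For every outcome, the following hold.
\begin{enumerate}
\item Let $Q$ precede $Q'$ in the same level. If $v\in T_Q$ is tight and $v'\in T_{Q'}$, then $\phi(v')\not\le\phi(v)$.
\item The tight nodes of any one level have distinct images.
\item In each level, at most $\delta N$ tight nodes are mapped outside $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first item, there are two child paths $Q_1,Q_1'$ of a common path, with $Q_1$ earlier, such that $v\in T_{Q_1}$ and $v'\in T_{Q_1'}$. Then $\phi(Q_1^+)\le\phi(v')$, while $\phi(Q_1^+)\not\le\phi(v)$.

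The second item follows from the first for nodes on different paths. For nodes on the same path, it follows from the second condition of tightness.

For the third item, fix $k'>k$ with $C_1/k'\le\delta/(2p_m)$. For large $n$, the chains $\Lambda_{k+1},\dots,\Lambda_{k'}$ have at most $\delta N/2$ elements in total. By the greedy choice, every chain outside $\Lambda_1\cup\dots\cup\Lambda_{k'}$ has at most $|U|/k'\le\delta N/(2p_m)$ elements. The image of a path is a chain, and a level has at most $p_m$ paths. Now apply the second item.
\end{proof}

\subsubsection{Sparse levels}

Split the child paths of every path into \emph{groups} of $m$ consecutive paths. For a group $\Gamma$, let $\Gamma^-$ be the gate $Q^-$ of its first path, and let $\Gamma^+$ be the gate $Q^+$ of its last path. For a path or a group $B$, put
\[
\Delta_a(B)=F_a(B^+)-F_a(B^-),\qquad\tau(B)=\sum_{a\le k}\Delta_a(B).
\]
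These numbers are nonnegative. Their value for a group is the sum of their values for its paths.

A bottom node $v$ is \emph{counted} if it is tight and $\phi(v)\in\Lambda$. Its \emph{lane} is the $a$ with $\phi(v)\in\Lambda_a$, and its \emph{index} is the index of $\phi(v)$ in $\Lambda_a$. By~\eqref{eq:index}, for every path $Q$ of positive level with $v\in T_Q$,
\begin{equation}\label{eq:slab}
F_a(Q^-)<\text{index of }v\le F_a(Q^+).
\end{equation}

Let $v$ be counted, with lane $a$, and let $0\le i<m$. Let $Q$ be the path of level $i+1$ with $v\in T_Q$, and let $\Gamma$ be its group. We say that $v$ is \emph{sparse at level $i$} if the following conditions hold.
\begin{itemize}
\item {\bf S1.} $\phi(\tp(Q'))\not\le\phi(v)$ for every path $Q'$ of $\Gamma$ that precedes $Q$.
\item {\bf S2.} Some later group with the same parent path has a counted node of lane $a$ below it.
\item {\bf S3.} $\Delta_a(Q)\le(20/m)\,\Delta_a(\Gamma)$.
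\end{itemize}

\begin{lemma}\label{lem:sparse}
For each $i<m$, a uniformly random bottom node is counted and sparse at level $i$ with probability at least $2/3$.
\end{lemma}

\begin{proof}
Let $v$ be the random node, define $Q$ and $\Gamma$ as above, and put $x=x_{i+1}$. The path $Q$ is uniform in level $i+1$, which has $N/(mx)$ groups. We bound the probabilities of eight events.
\begin{enumerate}
\item \emph{The node $v$ is not counted.} By Lemma~\ref{lem:tight}, this has probability at most $0.02+\delta\le0.03$.

\item \emph{S1 fails.} This has probability at most $m\eps\le0.01$.

\item \emph{The node $v$ is counted and S2 fails.} For each parent path and each lane, this concerns only one group. The probability is at most $km/R_i\le0.01$.

\item \emph{One of the gates $\Gamma^-,\Gamma^+,Q^-,Q^+$ is not tight or is mapped outside $\Lambda$.} Each of these gates is uniform on a set of at least $N/m$ nodes of level $i$. It is independent of $\phi$ and of the gates of smaller levels, which together determine the tight nodes of level $i$. By Lemma~\ref{lem:tight}, the probability is at most $4(0.02+m\delta)=0.12$.

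\item \emph{The gate $\Gamma^-$ is tight, and its image is in $\Lambda$ but is not straight at scale $x$.} We have $x/N\le1/R_0<\xi_0$. By Lemmas~\ref{lem:straight} and~\ref{lem:tight}, the probability is at most $m\delta=0.01$.

\item \emph{The gate $\Gamma^-$ is tight, its image is in $\Lambda$, and $\tau(\Gamma)>Lx$.} Fix an outcome and a lane $b$. For a path $P$ of level $i$, let $e_b(P)$ be the increase of $\|F\|$ from its first to its last tight node mapped to $\Lambda_b$, or $0$ if there is no such node. By the first item of Lemma~\ref{lem:tight}, different paths use disjoint consecutive ranges of $\Lambda_b$ in this way. Hence $\sum_Pe_b(P)\le C_1N$.

Among the groups of $P$ whose first gate is tight and mapped to $\Lambda_b$, discard the last one. The values $\tau$ of the others add up to at most $e_b(P)$. Over all lanes, we discard a fraction at most $km/R_i\le0.01$ of the groups. At most $kC_1N/(Lx)$ of the others have $\tau>Lx$, and this is a fraction $0.01$ of all groups. The probability is thus at most $0.02$.

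\item \emph{We have $\tau(Q)>(10/m)\tau(\Gamma)$.} This holds for at most $m/10$ paths of a group, so it has probability at most $0.1$.

\item \emph{The node $v$ is counted, with lane $a$, and $\Delta_a(Q)<x/(100k)$.} By~\eqref{eq:slab}, at most $\Delta_a(Q)$ of the $x$ bottom nodes of $T_Q$ are counted with lane $a$. Summing over the lanes, the probability is at most $0.01$.
\end{enumerate}
These bounds add up to $0.31$. Suppose that none of the events occurs. It remains to verify S3.

Apply straightness at $\phi(\Gamma^-)$ to the images of $Q^-$, $Q^+$ and $\Gamma^+$. This gives
\[
|\Delta_a(Q)-\tau(Q)\sigma_a|\le2\eta x,\qquad|\Delta_a(\Gamma)-\tau(\Gamma)\sigma_a|\le\eta x.
\]
Therefore
\[
\Delta_a(Q)\le\frac{10}m\,\tau(\Gamma)\sigma_a+2\eta x\le\frac{10}m\,\Delta_a(\Gamma)+3\eta x.
\]
Since $3\eta x=x/(200k)\le\Delta_a(Q)/2$, condition S3 follows.
\end{proof}

\subsubsection{Counting the wasted elements}

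Fix an outcome. Give a counted node the \emph{factor} $m/40$ at each level where it is sparse, and the factor $1/2$ at every other level $i<m$. For a path $P$ of level $i$ and a counted node $v\in T_P$, let $\pi_P(v)$ be the product of the factors of $v$ at levels $i,\dots,m-1$.

\begin{lemma}\label{lem:kraft}
Suppose that $T_P$ contains a counted node of lane $a$, and let $h(P)$ be the largest index of such a node. Then, summing over the counted nodes $v\in T_P$ of lane $a$,
\[
\sum_v\pi_P(v)\le h(P)-F_a(\tp(P)).
\]
\end{lemma}

\begin{proof}
Let $H=(F_a(\tp(P)),\,h(P)]$, and let $|H|$ be its length. We use downward induction on the level. At level $m$, every $\pi_P(v)$ equals $1$, and the nodes have distinct indices in $H$.

Let $P$ have level $i<m$. Consider the child paths $Q$ that have a counted node of lane $a$ below them, and put $\Pi(Q)=\sum_v\pi_Q(v)$, summed over these nodes. By induction and~\eqref{eq:slab},
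\[
\Pi(Q)\le h(Q)-F_a(Q^-)\le\Delta_a(Q).
\]
The intervals $(F_a(Q^-),h(Q)]$ are disjoint and lie in $H$. Hence $\sum_Q\Pi(Q)\le|H|$.

Now consider only the nodes of lane $a$ that are sparse at level $i$. Those below a given group $\Gamma$ all lie below a single path $Q$ of $\Gamma$. Indeed, suppose that $v'\in T_{Q'}$ and $v\in T_Q$ are counted with lane $a$, and that $Q'$ precedes $Q$. Then $\phi(\tp(Q'))\le\phi(v')<\phi(v)$ by Lemma~\ref{lem:tight}, so $v$ violates S1.

By S3, the values $\pi_Q(v)$ of the sparse nodes below $\Gamma$ thus add up to at most $(20/m)\Delta_a(\Gamma)$. If there is such a node, then S2 and~\eqref{eq:index} show that $(F_a(\Gamma^-),F_a(\Gamma^+)]\subseteq H$. These intervals are disjoint for different groups. So the sparse nodes contribute at most $(20/m)|H|$ to $\sum_Q\Pi(Q)$. Consequently,
\[
\sum_v\pi_P(v)\le\frac12\,|H|+\frac m{40}\cdot\frac{20}m\,|H|=|H|.
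\]
\end{proof}

By Lemma~\ref{lem:sparse}, some outcome has at least $2mN/3$ pairs $(v,i)$ with $v$ counted and sparse at level $i$. In that outcome, at least $N/3$ counted nodes are sparse at $m/2$ levels or more. Apply Lemma~\ref{lem:kraft} to the path of level $0$ and sum over the lanes. We obtain
\[
3mCN\ge|U|\ge\frac N3\left(\frac m{40}\right)^{m/2}\left(\frac12\right)^{m/2},
\]
which is~\eqref{eq:goal}. We have proved that Theorem~\ref{thm:poset} is optimal.

\begin{theorem}\label{thm:posetlower}
There are constants $c,\eps_0>0$ such that, for every $\eps\le\eps_0$ and every $n\ge n_0(\eps)$, each $\eps$-universal poset for $\cT(n)$ has at least $2^{c\,\eps^{-1}\log(1/\eps)}n$ elements.
\end{theorem}

\subsection{Arbitrary decoders}

Fix an $\eps$-scheme for $\cT(n)$, with $n\ge4$. Call a set of labels a \emph{clique} if any two of its members, possibly equal, are accepted in at least one order. The labels on a downward path always form a clique.

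If the label of a node $u$ reappears lower on a path, then the next node on that path accepts $u$. This has probability at most $\eps$. So a path with $n$ nodes has at least $(1-\eps)n$ distinct labels in expectation.

Assume now that $\eps\le10^{-4}$. Let $t$ be the largest integer with
\[
4^t\le\min\{(n-1)/2,\ \eps^{-1/4}/10\}.
\]
For $0\le i\le t$, let $T_i$ consist of a root with $m=4^i$ hanging paths, each with $x=\lfloor(n-1)/m\rfloor$ nodes. Put $N=mx\ge n/2$.

By Markov's inequality, we can fix a labeling of $T_i$ with the following two properties. At most $3\eps N^2$ ordered pairs of nodes on different paths are accepted. At most $3\eps N$ path nodes are accepted by their child.

\begin{lemma}\label{lem:new}
The paths of $T_i$ use at least $n/4$ labels that do not occur on the paths of $T_0,\dots,T_{i-1}$.
\end{lemma}

\begin{proof}
Let $q=N\sqrt{3\eps}$. Two different paths cannot both have more than $q$ nodes with labels in the same clique, as this would give more than $q^2$ accepted pairs. This has two consequences.

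First, a clique labels at most $x+mq$ path nodes. The earlier paths give fewer than $m/3$ cliques. So at most $N/3+m^2q/3$ path nodes carry old labels.

Second, the labels common to two paths form a clique, so there are at most $q$ of them. The numbers of distinct labels on the individual paths add up to at least $N-3\eps N$. Hence the paths use at least $N-3\eps N-m^2q/2$ distinct labels in all.

The number of new labels is therefore at least
\[
N\left(\frac23-3\eps-m^2\sqrt{3\eps}\right)\ge\frac N2,
\]
because $m^2\sqrt{3\eps}\le\sqrt3/100$.
\end{proof}

The scheme thus uses at least $(t+1)n/4$ labels. Together with the bound for a single path, which covers $\eps>10^{-4}$, this gives our last result.

\begin{theorem}\label{thm:lower}
Every $\eps$-scheme for $\cT(n)$ has label size at least $\log n+\log\log\min\{1/\eps,n\}-O(1)$.
\end{theorem}

\section{Further work}\label{sec:further}

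For constant error, the optimal size of one-sided ancestry labels is $\log n+\Theta(1)$, with or without consistency. For consistent decoders, we also know how the constant depends on $\eps$. For arbitrary decoders it lies between $\log\log(1/\eps)-O(1)$ and $O(\log(1/\eps))$, and we do not know which bound is closer to the truth.

The proof of Theorem~\ref{thm:posetlower} uses compactness and gives no explicit $n_0(\eps)$. An effective version should show how small $\eps$ can be, as a function of $n$, before randomization stops helping consistent decoders. Finally, one can ask whether a constant error probability also removes the $\Theta((\log\log n)^2)$ term from routing labels in trees.

\end{document}
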